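\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\X{\mathcal{X}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cJ{\mathcal{J}}
\def\bU{\mathbb{U}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fe{\mathfrak{e}}
\def\sM{\mathsf{M}}
\def\Op{\mathfrak{Op}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}

\title[Magnetic fields as regular perturbations]{Magnetic fields as regular perturbations via a universal operator-valued gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 81Q10, 81Q15. Secondary: 35S05, 47A55}
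\keywords{Magnetic fields, pseudo-differential operators, perturbation theory, gauge transformations.}

\begin{document}

\begin{abstract}
A non-decaying magnetic field is a singular perturbation, because its vector potentials are in general unbounded. We show that this singularity disappears when all operators are tensored with the identity of an infinite dimensional Hilbert space. To every smooth magnetic field $B$ on $\R^d$, with no growth condition, we attach an explicit operator-valued potential $\cA[B]$ which is gauge equivalent to the usual one and satisfies
$\sup\|\cA[B]-\cA[B']\|\leq C_d\sup|B-B'|^{1/2}$ for all pairs of fields. The estimate has a sharp pointwise form, and it has no finite dimensional analogue. It follows that the operator-valued magnetic Weyl calculus of any regular field is unitarily equivalent to the non-magnetic one, and that magnetic Schr\"odinger, Dirac, Harper-like and pseudo-differential operators become H\"older continuous functions of the field, in norm or in norm resolvent sense. We also characterize the pairs of fields which differ by a bounded perturbation. For constant fields, results of this type are due to Haagerup and R{\o}rdam and to Gao.
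\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main goals}
This work concerns the dependence of quantum Hamiltonians on a magnetic field which does not decay at infinity. A bounded field $B=dA$ on $\R^d$ need not have any bounded potential $A$, and then the magnetic momenta $P^A=-i\nabla-A$ are far from the free ones, however weak the field is. Even for constant fields, the heat semigroup is not norm continuous in the field strength \cite[Section 5]{BHL}. Gauge covariant perturbation theory \cite{Ne} and the magnetic Weyl calculus \cite{MP,IMP} are designed to deal with this difficulty. Cornean, Helffer and Purice \cite{CHP} proved that, in a tight Gabor frame whose elements carry local gauges, the matrices of magnetic pseudo-differential operators obey the same estimates as those of the usual ones. It is natural to ask whether the local gauges can be merged into a global one, in which the magnetic calculus \emph{is} the usual calculus and the field is a regular perturbation.

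We prove that they can, provided that each operator $T$ is replaced by its amplification $T\otimes1$ on $L^2(\R^d;\fh)$, with $\fh$ infinite dimensional. Amplification preserves norms, spectra and spectral types, but it forgets multiplicities, so we obtain no information on traces. Our main result (Theorem \ref{T-main}) attaches to every smooth field $B$ a potential $\cA[B]$ with values in $\cL(\fh)$ and a unitary multiplication operator $U_B$ such that $\cA[0]=0$ and
\begin{equation}\label{F-intro}
U_B^*(P^A\otimes1)U_B=-i\nabla-\cA[B],\qquad
\sup_x\big\|\cA[B](x)-\cA[B'](x)\big\|\leq C_d\sup_x|B(x)-B'(x)|^{1/2}.
\end{equation}
One map serves all fields at once, and neither $B$ nor $B'$ has to be bounded. The map is also quasi-local: if $B=B'$ on a ball of radius $R$, then the two potentials differ at its centre by at most $C_d/R$, whatever the fields are outside.

Theorem \ref{T-dist} computes, up to a dimensional constant, the least possible distance between potentials of two given fields, and shows that the exponent in \eqref{F-intro} is optimal. In Theorem \ref{T-calc} we show that $U_B$ maps the magnetic H\"ormander classes with operator-valued symbols onto the non-magnetic ones. Corollary \ref{C-cont} gives the norm continuity of magnetic Hamiltonians. The $1/2$-H\"older continuity of their \emph{spectra} is known in many cases \cite{AMS,CP,CGSS}; here it comes from an estimate on the operators themselves. As a by-product, Corollary \ref{C-Lq} gives the $L^q$-boundedness of magnetic operators with symbols of type $\rho=0$, a case left open in \cite{NPT}.

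The closest earlier results concern constant fields and are stated in terms of the Heisenberg commutation relations. Haagerup and R{\o}rdam \cite{HR} found an operator-valued gauge which makes a constant planar field a bounded perturbation, and deduced a $1/2$-H\"older path of representations of the rotation algebras. Gao \cite{Gao} obtained $1/2$-H\"older families of momenta for constant fields in any dimension; see \cite{GPSS,GS} for an approach by dilations. The families in \cite{HR,Gao} are built by repeated subdivision of a parameter interval and, in \cite{Gao}, by a tensor product over the finitely many components of the field. There are also abstract embedding theorems for continuous fields of $C^*$-algebras \cite{Bl,KP}, and magnetic algebras do form such fields \cite{AMP}. We know of no earlier result of type \eqref{F-intro} for variable fields, nor of a quasi-local one.

Our construction works through the spatial scales instead. At each dyadic scale we interpolate the magnetic phases between the points of a lattice, in the spirit of \cite{Lu} but with no restriction on the fluxes, and we join each scale to the next by a slowly varying unitary operator. The scale $r$ contributes $O(r^{-1})$ to the potential and only sees fluxes through triangles of size $r$. A change of the field of size $\varepsilon$ thus changes the potential by at most a multiple of $\sum_r r^{-1}\min(1,r^2\varepsilon)$, which is of order $\varepsilon^{1/2}$.

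\subsection{General notation}
Let $\X=\R^d$ with $d\geq2$. We write $|x|$ for the Euclidean norm, $|x|_\infty$ for the maximum norm, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Hilbert spaces are complex and separable; $\cL(\fh)$ and $\bU(\fh)$ are the bounded and the unitary operators on $\fh$. Operator-valued functions are always differentiated in the norm topology. For a $1$-form $\omega=\sum_j\omega_jdx_j$ we put $\|\omega(x)\|^2=\sum_j\|\omega_j(x)\|^2$, and for a function or a form $f$ we put
$$\tn{f}_N:=\max_{|a|\leq N}\ \sup_{x\in\X}\|\partial^af(x)\|\in[0,\infty].$$
Unless stated otherwise, $C$ denotes constants depending only on $d$. We fix a function
$$g\in C_0^\infty\big((-1,1);[0,1]\big),\qquad\sum_{n\in\Z}g(s-n)^2=1\quad\text{for all }s\in\R.$$

\subsection{The magnetic field}
A \emph{magnetic field} is a smooth real closed $2$-form $B$ on $\X$. We write $B=dA$ with $A$ smooth and real, $B_{jk}=\partial_jA_k-\partial_kA_j$, and denote by $|B(x)|$ the operator norm of the matrix $(B_{jk}(x))$. The field is \emph{regular} if $\tn{B}_N<\infty$ for all $N$. Put
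$$\varphi(x,y):=\int_{[y,x]}A,\qquad\Lambda^A(x,y):=e^{i\varphi(x,y)}.$$
Differentiation under the integral gives
\begin{equation}\label{F-transv}
d_x\varphi(x,y)=A(x)-A^y(x),\qquad A^y_k(x):=\sum_j\int_0^1s\,(x-y)_j\,B_{jk}\big(y+s(x-y)\big)\,ds.
\end{equation}
The potential $A^y$ is the transversal gauge centred at $y$. It is linear in $B$, and its integral vanishes on segments starting at $y$. We measure the local size of a field by
\begin{equation}\label{F-m}
m(x,B):=\inf\Big\{\frac1R\ :\ R>0,\ \ R^2\sup_{|y-x|\leq R}|B(y)|\leq1\Big\},
\end{equation}
a variant of the function used by Shen \cite{Sh}. It is at most $\tn{B}_0^{1/2}$, and also at most the inverse of the distance from $x$ to the support of $B$.

\begin{definition}\label{D-pot}
A potential for $B$ on a Hilbert space $\fh$ is a $1$-form
$$\cA=A+iU^*dU,\qquad\text{with }U:\X\to\bU(\fh)\text{ smooth}.$$
\end{definition}

This notion does not depend on $A$, since $(A+df,e^{if}U)$ gives the same form. The $\cA_j(x)$ are bounded self-adjoint operators, $U^*(P^A\otimes1)U=-i\nabla-\cA$, and
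\begin{equation}\label{F-curv}
\partial_j\cA_k-\partial_k\cA_j-i[\cA_j,\cA_k]=B_{jk}\,1_{\fh}.
\end{equation}
We shall often use the following identities, valid for every smooth $Y:\X\to\cL(\fh)$:
\begin{equation}\label{F-dU}
dU=-iU(\cA-A),\qquad\partial_j(U^*YU)=U^*(\partial_jY)U+i[\cA_j,U^*YU].
\end{equation}

\section{The multiscale gauge}

\subsection{A mean of unitary operators}
Numbers of modulus one cannot be averaged continuously within the unit circle, and this is what prevents the gluing of local gauges. After amplification there is a mean, given by a polynomial formula. Let $J:=\{0,1\}^d$ and $\fk:=\ell^2\otimes\ell^2$.

\begin{lemma}\label{L-mean}
To every Hilbert space $\fe$, unit vector $t\in\R^J$ and family $u=(u_c)_{c\in J}$ in $\bU(\fe)$ one can assign $\sM(t;u)\in\bU(\fe\otimes\fk)$ with the following properties.

\noindent{\rm(a)} $\sM\big(t;(au_cb)_c\big)=(a\otimes1)\,\sM(t;u)\,(b\otimes1)$ for all $a,b\in\bU(\fe)$.

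\noindent{\rm(b)} $\sM(t;u)=1$ if all the $u_c$ equal $1$.

\noindent{\rm(c)} $\sM(t;u)$ is a finite sum of terms $\pi(t)\,\mathfrak w\otimes S$, where $\pi$ is a monomial, $\mathfrak w$ is a word in the operators $t_cu_c$ and $t_cu_c^*$, and $S\in\cL(\fk)$. The list of terms depends only on $d$. In particular, $\sM(t;u)$ does not depend on $u_c$ if $t_c=0$.
\end{lemma}

\begin{proof}
Fix isometries $s_c$ ($c\in J$) of $\ell^2$ with orthogonal ranges, and isometries $\sigma_0,\sigma_1$ of $\ell^2$ with $\sigma_0\sigma_0^*+\sigma_1\sigma_1^*=1$. Then
$$v:=\sum_ct_cu_c\otimes s_c,\qquad w:=\sum_ct_cu_c^*\otimes s_c$$
are isometries of $\fe\otimes\ell^2$. Let $p:=vv^*$ and $q:=ww^*$, and consider the following isometries of $\fe\otimes\fk$:
\begin{align*}
X_1&:=v\otimes\sigma_0,&X_2&:=p\otimes\sigma_1+(1-p)\otimes1,\\
Y_1&:=q\otimes\sigma_1+(1-q)\otimes1,&Y_2&:=w\otimes\sigma_0.
\end{align*}
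We have $X_1X_1^*+X_2X_2^*=1=Y_1Y_1^*+Y_2Y_2^*$. Hence the rows $(X_1,X_2)$ and $(Y_1,Y_2)$ are unitary operators from $(\fe\otimes\fk)^2$ to $\fe\otimes\fk$, and
$$W(t;u):=X_1Y_1^*+X_2Y_2^*$$
is unitary. Replacing each $u_c$ by $au_cb$ turns $v,p,w^*,q$ into $avb$, $apa^*$, $aw^*b$, $b^*qb$, so that $W$ satisfies (a). Put $\sM(t;u):=W(t;u)W(t;1)^*$. The last factor is a polynomial in $t$ acting only on $\fk$, and (a), (b), (c) follow.
\end{proof}

The formula for $W$ is a form of the infinite repetition trick of Eilenberg and Pe{\l}czy\'nski, which underlies Kuiper's theorem \cite{Ku} and is used in a related way in \cite{GPSS,GS}.

\subsection{Transition operators on dyadic lattices}
For $k\in\Z$ let $\Gamma_k:=2^k\Z^d$. We regard these lattices as disjoint and call the elements of $\Gamma_k$ \emph{vertices of level $k$}. For $x\in\X$ and $\gamma\in\Gamma_k$ put
$$\Gamma_k(x):=\{\gamma\in\Gamma_k:\ |x-\gamma|_\infty<2^k\},\qquad g_{\gamma,i}(x):=g\big(2^{-k}(x_i-\gamma_i)\big).$$
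The set $\Gamma_k(x)$ is a product of $d$ sets with one or two elements, and its points have distinct \emph{colours} $2^{-k}\gamma\bmod2\in J$. If $t_\gamma$ and $u_\gamma$ are indexed by a subset of $\Gamma_k(x)$, we define $\sM(t_\gamma;u_\gamma)$ by indexing them by their colours and giving weight zero to the missing colours. The \emph{parent} of $\gamma\in\Gamma_k$ is the vertex $\hat\gamma\in\Gamma_{k+1}$ with $\hat\gamma_i=2^{k+1}\lfloor2^{-k-1}\gamma_i\rfloor$. Since $|\hat\gamma-\gamma|_\infty\leq2^k$, the parent of a point of $\Gamma_k(x)$ lies in $\Gamma_{k+1}(x)$. From now on
$$\fh:=\fk^{\otimes(d+1)}.$$

\begin{proposition}\label{P-trans}
To each $x\in\X$ and each family $\lambda=(\lambda_{\mu\nu})$ of numbers of modulus one, indexed by the pairs of vertices, one can assign for all $k\in\Z$ unitary operators on $\fh$,
$$T_{\alpha\beta}\quad\big(\alpha,\beta\in\Gamma_k(x)\big),\qquad G_{\alpha\beta}\quad\big(\alpha\in\Gamma_{k+1}(x),\ \beta\in\Gamma_k(x)\big),$$
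with the following properties.

\noindent{\rm(i)} $T_{\alpha\beta}T_{\beta\gamma}=T_{\alpha\gamma}$ and $T_{\alpha\alpha'}G_{\alpha'\beta'}T_{\beta'\beta}=G_{\alpha\beta}$.

\noindent{\rm(ii)} If all the $\lambda_{\mu\nu}$ equal $1$, then $T_{\alpha\beta}=1$ and $G_{\alpha\beta}=1$. If each $\lambda_{\mu\nu}$ is multiplied by $z_\mu\overline{z_\nu}$, where $|z_\mu|=1$, then $T_{\alpha\beta}$ and $G_{\alpha\beta}$ are multiplied by $z_\alpha\overline{z_\beta}$.

\noindent{\rm(iii)} Let $\alpha\in\Gamma_{k+1}(x_0)$ and $\beta\in\Gamma_k(x_0)$. For $x$ near $x_0$ and all $\lambda$, the operator $G_{\alpha\beta}$ is given by a fixed polynomial, with coefficients in $\cL(\fh)$, in the numbers
$$g_{\mu,i}(x),\quad\lambda_{\mu\nu},\quad\overline{\lambda_{\mu\nu}},\qquad\mu,\nu\in\Gamma_k(x_0)\cup\Gamma_{k+1}(x_0),\quad1\leq i\leq d.$$
Its degree and the norms of its coefficients are bounded in terms of $d$ only.
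\end{proposition}

\begin{proof}
Fix $x$ and $k$. For $\alpha,\beta\in\Gamma_k(x)$ and $0\leq j\leq d$, write $\alpha\sim_j\beta$ if $\alpha_i=\beta_i$ for all $i>j$. By induction on $j$ we define $T^j_{\alpha\beta}\in\bU(\fk^{\otimes j})$ for $\alpha\sim_j\beta$, such that $T^j_{\alpha\beta}T^j_{\beta\gamma}=T^j_{\alpha\gamma}$. We start with $T^0_{\alpha\alpha}:=1$.

A class for $\sim_j$ consists of one or two classes for $\sim_{j-1}$, which we call its layers. If $\alpha,\beta$ lie in the same layer, put $T^j_{\alpha\beta}:=T^{j-1}_{\alpha\beta}\otimes1$. If $\alpha_j=\beta_j+2^k$, put
\begin{equation}\label{F-T}
T^j_{\alpha\beta}:=\sM\Big(\prod_{i<j}g_{\gamma,i}(x)\ ;\ T^{j-1}_{\alpha\gamma^+}\,\lambda_{\gamma^+\gamma}\,T^{j-1}_{\gamma\beta}\Big),\qquad T^j_{\beta\alpha}:=(T^j_{\alpha\beta})^*.
\end{equation}
Here $\gamma$ runs over the layer of $\beta$, and $\gamma^+$ is obtained by adding $2^k$ to the $j$-th coordinate of $\gamma$. The weights form a unit vector by the choice of $g$. If $\alpha'$ is in the layer of $\alpha$ and $\beta'$ in that of $\beta$, then Lemma \ref{L-mean}(a) and the induction hypothesis give $T^j_{\alpha\alpha'}T^j_{\alpha'\beta'}T^j_{\beta'\beta}=T^j_{\alpha\beta}$. Among any three points of a class, two lie in the same layer. Hence $T^j_{\alpha\beta}T^j_{\beta\gamma}T^j_{\gamma\alpha}=1$ in all cases, and the induction is complete.

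Now put $T_{\alpha\beta}:=T^d_{\alpha\beta}\otimes1$ and
\begin{equation}\label{F-G}
G_{\alpha\beta}:=\sM\Big(\prod_{i\leq d}g_{\gamma,i}(x)\ ;\ T^d_{\alpha\hat\gamma}\,\lambda_{\hat\gamma\gamma}\,T^d_{\gamma\beta}\Big),
\end{equation}
where $\gamma$ runs over $\Gamma_k(x)$. Lemma \ref{L-mean}(a) gives the second identity in (i). Statement (ii) follows by induction from Lemma \ref{L-mean}(a),(b), because all the unitary arguments in \eqref{F-T} and \eqref{F-G} are multiplied by the same number $z_\alpha\overline{z_\beta}$.

For $x$ near $x_0$ we have $\Gamma_k(x)\supset\Gamma_k(x_0)$. An additional point $\gamma$ has a coordinate with $|x_{0,i}-\gamma_i|\geq2^k$, and then $g_{\gamma,i}$ vanishes near $x_0$. In \eqref{F-T} with $\beta\in\Gamma_k(x_0)$, such a coordinate must have $i<j$. The same holds at level $k+1$. Thus, when $\alpha$ and $\beta$ belong to the sets attached to $x_0$, the additional points have weight zero in \eqref{F-T} and \eqref{F-G}, and we may use the index sets attached to $x_0$. Statement (iii) follows by $d+1$ applications of Lemma \ref{L-mean}(c).
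\end{proof}

\subsection{Definition of the local gauges}
Let $B=dA$ be a magnetic field and $\chi(s):=\min\big(1,\max(0,2-s)\big)$. For a vertex $\mu$ of level $k$ put
$$\chi_\mu:=\chi\Big(4^k\sup_{|y-\mu|_\infty\leq3\cdot2^k}|B(y)|\Big)\quad\text{if }k\leq0,\qquad\chi_\mu:=0\quad\text{if }k>0.$$
We apply Proposition \ref{P-trans} at each point $x$ to the numbers
\begin{equation}\label{F-link}
\begin{split}
\lambda_{\mu\nu}(x)&:=\exp\big(i\varphi(\nu,\mu)+i\chi_\mu\chi_\nu\,\Phi_{\mu\nu}(x)\big),\\
\Phi_{\mu\nu}(x)&:=\varphi(x,\mu)+\varphi(\mu,\nu)+\varphi(\nu,x),
\end{split}
\end{equation}
and obtain operators $G_{\alpha\beta}(x)$. Note that $\Phi_{\mu\nu}(x)$ is the flux of $B$ through a triangle, and that $d\Phi_{\mu\nu}=A^\nu-A^\mu$ by \eqref{F-transv}.

At positive levels the $\lambda_{\mu\nu}$ are constant. The role of the cut-offs is to make the very small scales trivial. Call a level $l$ \emph{fine} at $x$ if $\chi_\mu=1$ for all $\mu\in\Gamma_j(x)$ and all $j\leq l$. Every sufficiently negative level is fine at all points of a given bounded set. For vertices of fine levels in the sets $\Gamma_j(x)$ we have $\lambda_{\mu\nu}(x)=\Lambda^A(x,\mu)\overline{\Lambda^A(x,\nu)}$, so Proposition \ref{P-trans}(ii),(iii) gives
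\begin{equation}\label{F-fine}
G_{\alpha\beta}(x)\,\Lambda^A(x,\beta)=\Lambda^A(x,\alpha)\quad\text{if the level of $\alpha$ is fine at $x$}.
\end{equation}

\begin{definition}\label{D-gauge}
Let $\alpha\in\Gamma_k$ and $O_\alpha:=\{x:|x-\alpha|_\infty<2^k\}$. Given $x\in O_\alpha$, choose a level $l\leq k$ which is fine at $x$, and vertices $\alpha_j\in\Gamma_j(x)$, $l\leq j\leq k$, with $\alpha_k=\alpha$. We put
$$U^\alpha(x):=G_{\alpha_k\alpha_{k-1}}(x)\cdots G_{\alpha_{l+1}\alpha_l}(x)\,\Lambda^A(x,\alpha_l),\qquad\cA^\alpha:=A+i(U^\alpha)^*dU^\alpha.$$
\end{definition}

\subsection{Properties of the local gauges}

\begin{proposition}\label{P-gauge}
The operator $U^\alpha(x)$ does not depend on the choices made, and $U^\alpha$ is smooth on $O_\alpha$. The form $\cA^\alpha$ depends on $B$ but not on $A$. It equals $A^\alpha$ on any open subset of $O_\alpha$ on which the level of $\alpha$ is fine.
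\end{proposition}

\begin{proof}
By Proposition \ref{P-trans}(i), a product $G_{\alpha\beta}G_{\beta\gamma}$ does not depend on $\beta$. By \eqref{F-fine}, the chain $(\alpha_j)$ can be prolonged downwards arbitrarily without changing $U^\alpha(x)$. Any two chains can be prolonged so that they end at the same vertex, which proves the independence. The same finite chain can be used throughout a neighbourhood of a point, so $U^\alpha$ is smooth by Proposition \ref{P-trans}(iii).

Replacing $A$ by $A+df$ multiplies $\lambda_{\mu\nu}$ by $e^{-if(\mu)}e^{if(\nu)}$. By Proposition \ref{P-trans}(ii) it multiplies $U^\alpha(x)$ by $e^{i(f(x)-f(\alpha))}$, and $\cA^\alpha$ is unchanged. At a fine level $U^\alpha=\Lambda^A(\cdot,\alpha)$, and the last statement is \eqref{F-transv}.
\end{proof}

We now compare two fields $B$ and $B'$ at a point $x_0$, marking with a prime the objects built from $B'$. By Proposition \ref{P-gauge} we are free to choose the scalar potentials, and \emph{we use the transversal gauges centred at $x_0$}. For each $k\in\Z$ choose $\alpha_k\in\Gamma_k(x_0)$, and put
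\begin{equation}\label{F-setting}
G_k:=G_{\alpha_{k+1}\alpha_k},\qquad U_k:=U^{\alpha_k},\qquad\eta_k:=4^k\sup_{|y-x_0|_\infty\leq8\cdot2^k}|B(y)-B'(y)|.
\end{equation}

\begin{proposition}\label{P-step}
At the point $x_0$ we have, for all $k\in\Z$,
$$2^k\|dG_k\|\leq C,\qquad\|G_k-G_k'\|+2^k\|dG_k-dG_k'\|+\|U_k-U_k'\|\leq C\min(1,\eta_k).$$
\end{proposition}

\begin{proof}
Let $r:=2^k$ and $\mu,\nu\in\Gamma_k(x_0)\cup\Gamma_{k+1}(x_0)$. These vertices lie in the cube $K:=\{y:|y-x_0|_\infty\leq2r\}$. By \eqref{F-transv} and the choice of gauge we have, at $x_0$,
\begin{equation}\label{F-flux}
|\varphi(\nu,\mu)|+|\Phi_{\mu\nu}|+r|d\Phi_{\mu\nu}|\leq Cr^2\sup_K|B|.
\end{equation}
The three quantities on the left are linear in $B$, so they change by at most $C\eta_k$ when $B$ is replaced by $B'$. The cube which enters the definition of $\chi_\mu$ contains $K$ and is contained in the cube which defines $\eta_k$. Hence
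$$|\chi_\mu-\chi'_\mu|\leq4\eta_k,\qquad\text{and}\qquad r^2\sup_K|B|\leq2\ \text{ if }\chi_\mu\neq0.$$
Put $\Psi:=\chi_\mu\chi_\nu\Phi_{\mu\nu}$. It follows that $r|d\Psi|\leq C$, and likewise for $\Psi'$. We claim that
$$|\Psi-\Psi'|+r|d\Psi-d\Psi'|\leq C\eta_k.$$
This is clear if $\chi_\mu=\chi'_\mu=0$. Otherwise we may assume by symmetry that $\chi_\mu\neq0$. The right hand side of \eqref{F-flux} is then bounded, and the claim follows from
$$\Psi-\Psi'=(\chi_\mu\chi_\nu-\chi'_\mu\chi'_\nu)\Phi_{\mu\nu}+\chi'_\mu\chi'_\nu(\Phi_{\mu\nu}-\Phi'_{\mu\nu}).$$
Since $d\lambda_{\mu\nu}=i\lambda_{\mu\nu}\,d\Psi$, we obtain
\begin{equation}\label{F-lambda}
r|d\lambda_{\mu\nu}|\leq C,\qquad|\lambda_{\mu\nu}-\lambda'_{\mu\nu}|+r|d\lambda_{\mu\nu}-d\lambda'_{\mu\nu}|\leq C\min(1,\eta_k).
\end{equation}
Also $r|dg_{\mu,i}|\leq C$. The estimates on $G_k$ now follow from Proposition \ref{P-trans}(iii), the polynomial being the same for $B$ and $B'$.

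Finally, $\Lambda^A(x_0,\alpha_l)=1$ in our gauge, so that $U_k(x_0)=G_{k-1}(x_0)\cdots G_l(x_0)$ for all sufficiently negative $l$, and likewise for $U'_k$. As $\eta_j\leq4^{j-k}\eta_k$ for $j\leq k$, telescoping gives $\|U_k-U'_k\|\leq C\sum_{j<k}\eta_j\leq C\eta_k$. This norm is also at most $2$.
\end{proof}

\section{The magnetic field as a regular perturbation}

\subsection{The main result}
Let $0_k$ be the origin, regarded as a vertex of level $k$. The cubes $O_{0_k}$ exhaust $\X$ as $k\to+\infty$.

\begin{theorem}\label{T-main}
For every magnetic field $B$, the limit
$$\cA[B]:=\lim_{k\to+\infty}\cA^{0_k}$$
exists locally uniformly with all derivatives, and is a potential for $B$ on $\fh$. We have $\cA[0]=0$, and the following estimates hold.

\noindent{\rm(i)} There is a constant $C_d$ such that for all magnetic fields $B,B'$ and all $x\in\X$,
\begin{equation}\label{F-main}
\big\|\cA[B](x)-\cA[B'](x)\big\|\ \leq\ C_d\,m(x,B-B')\ \leq\ C_d\,\tn{B-B'}_0^{1/2}.
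\end{equation}

\noindent{\rm(ii)} For all $N\geq0$ and $M\geq1$ there is a constant $C_{d,N,M}$ such that
$$\tn{\cA[B]-\cA[B']}_N\leq C_{d,N,M}\,\tn{B-B'}_N^{1/2}\qquad\text{if }\ \tn{B}_N\leq M,\ \ \tn{B'}_N\leq M.$$
In particular, $\cA[B]$ is bounded together with all its derivatives if $B$ is regular.
\end{theorem}

\begin{proof}
Fix $x_0$ and work in the setting \eqref{F-setting}, with $\alpha_k=0_k$ whenever $2^k>|x_0|_\infty$. Since $U_{k+1}=G_kU_k$ near $x_0$, we have there
\begin{equation}\label{F-D}
D_k:=\cA^{\alpha_{k+1}}-\cA^{\alpha_k}=U_k^*\,\theta_k\,U_k,\qquad\theta_k:=iG_k^*\,dG_k.
\end{equation}
All the estimates below are taken at the point $x_0$.

\smallskip
\noindent\emph{Step 1: proof of} (i). Proposition \ref{P-step} gives
$$\|D_k\|\leq C2^{-k},\qquad\|D_k-D'_k\|\leq C2^{-k}\min(1,\eta_k).$$
The first bound shows that the limit $\cA[B](x_0)$ exists. For very negative $l$ we have $\cA^{\alpha_l}(x_0)=A^{\alpha_l}(x_0)$, which tends to zero as $l\to-\infty$ by \eqref{F-transv}. Hence
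$$\big\|\cA[B](x_0)-\cA[B'](x_0)\big\|\leq C\sum_{k\in\Z}2^{-k}\min(1,\eta_k).$$
Let $R>0$ satisfy $R^2\sup_{|y-x_0|\leq R}|B(y)-B'(y)|\leq1$, and put $R_0:=R/(8\sqrt d)$. If $2^k\leq R_0$, then $\eta_k\leq4^kR^{-2}$. The last sum is therefore at most
$$\sum_{2^k\leq R_0}2^kR^{-2}+\sum_{2^k>R_0}2^{-k}\leq\frac CR,$$
and \eqref{F-main} follows from \eqref{F-m}. If $B=0$ we may take $A=0$. Then all the $\lambda_{\mu\nu}$ and all the $U^\alpha$ equal $1$, so that $\cA[0]=0$.

\smallskip
\noindent\emph{Step 2: derivatives.} In this step the constants depend on $d$, $N$ and $M$. We prove pairs of estimates. For the first one in each pair we only assume that the derivatives of $B$ of order at most $N$ are bounded by $M$ on the cube $|y-x_0|_\infty\leq8$. For the second one we assume the hypothesis of (ii), and we put $\varepsilon:=\tn{B-B'}_N\leq2M$.

Let $l\leq0$ be the largest integer with $4^lM\leq1$. This level is fine near $x_0$, so $\cA^{\alpha_l}=A^{\alpha_l}$ there. By \eqref{F-transv},
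\begin{equation}\label{F-start}
\|\partial^a\cA^{\alpha_l}\|\leq C,\qquad\|\partial^a(\cA^{\alpha_l}-\cA'^{\,\alpha_l})\|\leq C\varepsilon\leq C\varepsilon^{1/2},\qquad|a|\leq N.
\end{equation}
Next we claim that for $k\geq l$ and $|a|\leq N$,
\begin{equation}\label{F-theta}
\|\partial^a\theta_k\|\leq C2^{-k},\qquad\|\partial^a(\theta_k-\theta'_k)\|\leq C2^{-k}\min(1,4^k\varepsilon).
\end{equation}
If $k\geq1$, the numbers $\lambda_{\mu\nu}$ entering $G_k$ do not depend on $x$. Each derivative then falls on a factor $g_{\mu,i}$ and produces a factor $2^{-k}$, so \eqref{F-theta} follows from \eqref{F-lambda} and Proposition \ref{P-trans}(iii). If $l\leq k\leq0$, then $2^k$ is comparable with $1$. Since $d\Phi_{\mu\nu}=A^\nu-A^\mu$, the derivatives of order at most $N+1$ of the exponent in \eqref{F-link} are bounded by $C$, and they change by at most $C\varepsilon$ when $B$ is replaced by $B'$. The same is then true for $G_k$, and \eqref{F-theta} holds in this case too.

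We prove by induction on $n\leq N$ that, for $|a|=n$ and all $k\geq l$,
\begin{equation}\label{F-ind}
\|\partial^a\cA^{\alpha_k}\|\leq C,\qquad\|\partial^a(\cA^{\alpha_k}-\cA'^{\,\alpha_k})\|\leq C\varepsilon^{1/2}.
\end{equation}
By \eqref{F-dU} and \eqref{F-D}, $\partial^aD_k$ is a universal linear combination of products. Each product contains exactly one factor $U_k^*(\partial^b\theta_k)U_k$ with $|b|\leq n$, and at most $n$ factors $\partial^c\cA_j^{\alpha_k}$ with $|c|<n$. We use the induction hypothesis (which is not needed if $n=0$), the bounds \eqref{F-theta}, and the estimate on $U_k-U'_k$ from Proposition \ref{P-step}. They give
\begin{equation}\label{F-dD}
\|\partial^aD_k\|\leq C2^{-k},\qquad\|\partial^a(D_k-D'_k)\|\leq C2^{-k}\big(\varepsilon^{1/2}+\min(1,4^k\varepsilon)\big).
\end{equation}
Since $\sum_k2^{-k}\min(1,4^k\varepsilon)\leq C\varepsilon^{1/2}$, summing over $k\geq l$ and adding \eqref{F-start} proves \eqref{F-ind}.

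For an arbitrary smooth field, the first estimate in \eqref{F-dD} holds uniformly for $x_0$ in a bounded set. Thus $\cA^{0_k}$ converges locally uniformly with all derivatives. The second estimate in \eqref{F-ind} then gives (ii).

\smallskip
\noindent\emph{Step 3: the limit is a potential for $B$.} Fix any $A$ with $dA=B$ and put $V_k:=U^{0_k}(0)^*\,U^{0_k}$. Then $V_k(0)=1$ and $dV_k=-iV_k(\cA^{0_k}-A)$, so that
$$d(V_kV_n^*)=-iV_k(\cA^{0_k}-\cA^{0_n})V_n^*.$$
Integration along $[0,x]$ gives $\|V_k(x)-V_n(x)\|\leq|x|\sup_{[0,x]}\|\cA^{0_k}-\cA^{0_n}\|$. Hence $V_k$ and $dV_k$ converge locally uniformly in norm. The limit $U_B$ is unitary and satisfies $dU_B=-iU_B(\cA[B]-A)$. It is therefore smooth, and $\cA[B]=A+iU_B^*dU_B$.
\end{proof}

In what follows, $U_B$ is the function found in Step 3. It is determined by $A$ and by the condition $U_B(0)=1$.

\begin{remark}
If $|B(x)|\leq c\langle x\rangle^s$ with $s\geq-2$, then \eqref{F-main} gives $\|\cA[B](x)\|\leq c'\langle x\rangle^{s/2}$. For $s>-2$, Stokes' formula shows that scalar potentials of such fields cannot in general be $o(\langle x\rangle^{s+1})$.
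\end{remark}

\subsection{The distance between two fields}
Define
$$\delta(B):=\sup_c\ \frac1{|c|}\,\Big|\exp\Big(i\int_cA\Big)-1\Big|\in[0,\infty],$$
where $c$ runs over the closed piecewise $C^1$ curves, of length $|c|>0$. The next theorem says that two fields differ by a bounded perturbation, in some operator-valued gauge, if and only if $\delta(B-B')$ is finite.

\begin{theorem}\label{T-dist}
For all magnetic fields $B$ and $B'$,
$$\delta(B-B')\ \leq\ \inf\tn{\cA-\cA'}_0\ \leq\ C\,\delta(B-B'),$$
where the infimum is taken over the potentials $\cA$ for $B$ and $\cA'$ for $B'$ on a common non-zero Hilbert space.
\end{theorem}

\begin{proof}
Put $a:=A-A'$. Let $U,U'$ correspond to $\cA,\cA'$ as in Definition \ref{D-pot}. By \eqref{F-dU},
$$(d-ia)(UU'^*)=-iU(\cA-\cA')U'^*.$$
Given a closed curve $c:[0,1]\to\X$, the function $Z(s):=\exp\big(-i\int_{c|_{[0,s]}}a\big)(UU'^*)(c(s))$ therefore satisfies $\|\dot Z(s)\|\leq|\dot c(s)|\,\|(\cA-\cA')(c(s))\|$. Comparing $Z(1)$ with $Z(0)$ we get
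\begin{equation}\label{F-hol}
\Big|\exp\Big(i\int_ca\Big)-1\Big|\leq|c|\,\sup_c\|\cA-\cA'\|,
\end{equation}
which proves the lower bound.

For the upper bound we may assume that $0<\delta(B-B')<\infty$, since $\delta(B-B')=0$ implies $B=B'$. A dilation of $\X$ multiplies both sides by the same factor. So we may assume that $\delta(B-B')=1/(2D)$, where $D:=4\sqrt d$ is the diameter of the cubes $K_\gamma:=\gamma+(-2,2)^d$, $\gamma\in\Z^d$.

We claim that $|\int_ca|\leq|c|$ for every closed curve in $K_\gamma$. If $|c|\leq2D$, we shrink $c$ to a point by homotheties. The left hand side of \eqref{F-hol} stays at most $1$ during this deformation, so by continuity $|\int_ca|\leq\pi/3$. Hence $|\int_ca|\leq2|\exp(i\int_ca)-1|\leq|c|/D$. If $|c|>2D$, we cut $c$ into at most $2|c|/D$ arcs of length at most $D$ and join their ends to $\gamma$. This gives closed curves of length at most $2D$, so that $|\int_ca|\leq2\pi|c|/(3D)\leq|c|$.

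For $x\in K_\gamma$ let $h(x)$ be the infimum of $\int_ca+|c|$ over the piecewise $C^1$ paths from $\gamma$ to $x$ in $K_\gamma$. It is finite by the claim. Appending a segment to a path shows that $|h(y)-h(x)-\int_{[x,y]}a|\leq|x-y|$. Thus $h$ is Lipschitz and $|dh-a|\leq1$ almost everywhere. By mollification we find a smooth real $f_\gamma$ with $|df_\gamma-a|\leq2$ on $\gamma+(-1,1)^d$. Put
$$W(x):=\sM\Big(\prod_{i\leq d}g_{\gamma,i}(x)\ ;\ e^{if_\gamma(x)}\Big)\in\bU(\fk),\qquad\gamma\in\Gamma_0(x).$$
Near a point $x_0$ we may let $\gamma$ run over $\Gamma_0(x_0)$. Fix $\beta$ in this set. By Lemma \ref{L-mean}, $e^{-if_\beta}W$ is a polynomial in the functions $g_{\gamma,i}$ and $e^{\pm i(f_\gamma-f_\beta)}$, whose differentials are bounded by $C$. Hence $W$ is smooth and $\|a+iW^*dW\|\leq|a-df_\beta|+C\leq C$. The potentials $\cA:=A+iW^*dW$ and $\cA':=A'\,1_{\fk}$ give the upper bound.
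\end{proof}

\begin{remark}
The pointwise estimate \eqref{F-main} is sharp. Let $B-B'\neq0$ be a polynomial of degree at most $n$, and let $R:=1/m(x,B-B')$. Then any two potentials for $B$ and $B'$ satisfy
$$\sup_{|y-x|\leq R}\|\cA(y)-\cA'(y)\|\geq c_{n,d}\,m(x,B-B'),\qquad c_{n,d}>0.$$
Indeed, after a dilation we have $R=1$, and the supremum of $|B-B'|$ over this ball is $1$. The gradient of $B-B'$ is then bounded on the ball in terms of $n$ and $d$. So the ball contains a flat disc, of a radius $\varrho\leq1/2$ depending only on $n$ and $d$, through which the flux lies between $\pi\varrho^2/2$ and $\pi\varrho^2$. We apply \eqref{F-hol} to its boundary. The case $n=0$ shows that the exponent $1/2$ is optimal.
\end{remark}

\begin{remark}
An infinite dimensional $\fh$ is necessary. In finite dimension, \eqref{F-curv} shows that the normalized trace of $\cA-\cA'$ is a scalar potential for $B-B'$. By Stokes' formula it cannot be bounded if $B-B'$ is a non-zero constant. Compare \cite[Proposition 3.9]{HR}.
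\end{remark}

\subsection{Reduction of the magnetic Weyl calculus to the usual one}
For $p\in\R$ and $0\leq\rho\leq1$, let $S^p_\rho(\fh)$ be the Fr\'echet space of smooth functions $F:\X\times\X^*\to\cL(\fh)$ for which all the seminorms
$$\nu_n(F):=\max_{|a|+|b|\leq n}\ \sup_{x,\xi}\ \langle\xi\rangle^{-p+\rho|b|}\big\|\partial_x^a\partial_\xi^bF(x,\xi)\big\|$$
are finite. We write $S^p_\rho$ for the scalar class. The Weyl operator $\Op(F)$ and the magnetic Weyl operator $\Op^A(F)$ of \cite{MP,IMP} have the distribution kernels
$$K_F(x,y):=(2\pi)^{-d}\int_{\X^*}e^{i\xi\cdot(x-y)}F\Big(\frac{x+y}2,\xi\Big)\,d\xi\qquad\text{and}\qquad\Lambda^A(x,y)K_F(x,y),$$
respectively. For a scalar symbol, $\Op^A(F1_{\fh})=\Op^A(F)\otimes1$.

We use the variables $z=(x+y)/2$ and $v=x-y$. For a smooth function $L(z,v)$ with values in $\cL(\fh)$ put
$$[L]_n:=\max_{|a|\leq n}\ \sup_{z,v}\ \langle v\rangle^{-|a|-1}\|\partial^a_{z,v}L(z,v)\|.$$
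The following lemma is the usual reduction of an amplitude to a symbol. It holds with any Hilbert space in place of $\fh$.

\begin{lemma}\label{L-ampl}
Let $[L_1]_n$ and $[L_2]_n$ be finite for all $n$, and let $F\in S^p_\rho(\fh)$. Then $L_1K_FL_2=K_{\widetilde F}$ with $\widetilde F\in S^p_\rho(\fh)$. For each $n$ there are $N$ and $C$, depending only on $n,p,\rho,d$, such that $\nu_n(\widetilde F)\leq C[L_1]_N[L_2]_N\,\nu_N(F)$.
\end{lemma}

\begin{proof}
Assume first that $L_1$ has compact support in $v$ and $F$ in $\xi$. Then
$$\widetilde F(z,\xi)=(2\pi)^{-d}\iint e^{i\zeta\cdot v}\,L_1(z,v)F(z,\xi+\zeta)L_2(z,v)\,dv\,d\zeta.$$
Apply $\partial_z^a\partial_\xi^b$ and integrate by parts, first with $\langle\zeta\rangle^{-2n_1}(1-\Delta_v)^{n_1}$ and then with $\langle v\rangle^{-2n_2}(1-\Delta_\zeta)^{n_2}$. Put $N:=|a|+|b|+2n_1+2n_2$. By Peetre's inequality, the new integrand is bounded by $C[L_1]_N[L_2]_N\nu_N(F)$ times
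$$\langle v\rangle^{|a|+2n_1+2-2n_2}\,\langle\zeta\rangle^{|p|+|b|-2n_1}\,\langle\xi\rangle^{p-\rho|b|}.$$
We choose $2n_1>|p|+|b|+d$ and then $2n_2>|a|+2n_1+2+d$, and obtain the estimate. In the general case we multiply $L_1$ by $\psi(\epsilon v)$ and $F$ by $\psi(\epsilon\xi)$, where $\psi\in C_0^\infty$ equals $1$ near $0$. The seminorms stay bounded as $\epsilon\to0$, and we pass to the limit by dominated convergence in the integrals obtained after the integrations by parts.
\end{proof}

\begin{theorem}\label{T-calc}
Let $p\in\R$ and $0\leq\rho\leq1$.

\noindent{\rm(i)} For every regular field $B$ there is an automorphism $\cJ_B$ of the Fr\'echet space $S^p_\rho(\fh)$ such that
$$U_B^*\,\Op^A(F)\,U_B=\Op(\cJ_BF)\qquad\text{for all }F\in S^p_\rho(\fh).$$

\noindent{\rm(ii)} For each $n$ there is $N$ with the following property. If $B,B'$ are regular fields with $\tn{B}_N,\tn{B'}_N\leq M$, and $F\in S^p_\rho$ is scalar, then
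$$\nu_n(\cJ_BF-\cJ_{B'}F)\leq C\,\nu_N(F)\,\tn{B-B'}_N^{1/2},$$
where $C$ depends only on $n,p,\rho,d,M$.
\end{theorem}

\begin{proof}
Write $U=U_B$ and $\cA=\cA[B]$, and define the unitary operators
\begin{equation}\label{F-Sigma}
\Sigma(z,v):=U(z+v)^*\,\Lambda^A(z+v,z)\,U(z).
\end{equation}
By \eqref{F-dU}, the function $Y(s):=\Sigma(z,sv)$, $0\leq s\leq1$, solves
\begin{equation}\label{F-ODE}
\dot Y=ihY,\qquad Y(0)=1,\qquad h(s):=\sum_jv_j\cA_j(z+sv).
\end{equation}
The operator $h$ is self-adjoint, so a solution of $\dot Z=ihZ+f$ with $Z(0)=0$ satisfies $\|Z(s)\|\leq\int_0^1\|f\|$. Moreover $\|\partial^a_{z,v}h\|\leq C_a\langle v\rangle\tn{\cA}_{|a|}$. We differentiate \eqref{F-ODE} with respect to $(z,v)$, and do the same with the equation for $Y-Y'$, which has the source $i(h-h')Y'$. Induction on $|a|$ gives
\begin{equation}\label{F-Sigma-est}
\|\partial^a\Sigma\|\leq C\langle v\rangle^{|a|},\qquad\|\partial^a(\Sigma-\Sigma')\|\leq C\langle v\rangle^{|a|+1}\,\tn{\cA-\cA'}_{|a|}.
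\end{equation}
Here $C$ depends on $a$, $d$ and a bound for $\tn{\cA}_{|a|}$ and $\tn{\cA'}_{|a|}$, which is provided by Theorem \ref{T-main}(ii).

Put $F^U(z,\xi):=U(z)^*F(z,\xi)U(z)$. The map $F\mapsto F^U$ is continuous on $S^p_\rho(\fh)$ by \eqref{F-dU}. So is its inverse, because $\partial_j(UFU^*)=U(\partial_jF-i[\cA_j,F])U^*$. Since $z$ lies on the segment $[x,y]$, we have $\Lambda^A(x,y)=\Lambda^A(x,z)\Lambda^A(z,y)$. The kernel of $U^*\Op^A(F)U$ is therefore
$$U(x)^*\Lambda^A(x,y)K_F(x,y)U(y)=\Sigma(z,v/2)\,K_{F^U}(x,y)\,\Sigma(z,-v/2)^*.$$
By Lemma \ref{L-ampl} and \eqref{F-Sigma-est}, multiplication by the two outer factors defines a continuous map on $S^p_\rho(\fh)$. Multiplication by their adjoints defines its continuous inverse. This proves (i).

If $F$ is scalar then $F^U=F$, and only the outer factors depend on $B$. So (ii) follows from Lemma \ref{L-ampl}, the second estimate in \eqref{F-Sigma-est} and Theorem \ref{T-main}(ii).
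\end{proof}

Thus the magnetic algebras of all regular fields are subalgebras of one non-magnetic algebra. In particular, the magnetic composition and Calder\'on--Vaillancourt theorems of \cite{IMP,CHP} for these classes follow from their classical operator-valued versions.

\subsection{Norm continuity of magnetic Hamiltonians}
If $T^A$ is an operator depending on $A$ in a gauge covariant way, then
$$\widehat T_B:=U_B^*(T^A\otimes1)U_B$$
depends only on $B$, and has the same spectrum as $T^A$.

\begin{corollary}\label{C-cont}
Let $B,B'$ be arbitrary magnetic fields.

\noindent{\rm(i)} Let $\Omega\subset\X$ be open, let $0\leq V\in L^1_{\rm loc}(\Omega)$, and let $H^A$ be the operator defined by the closure of the form $\|P^Au\|^2+\|V^{1/2}u\|^2$ on $C_0^\infty(\Omega)$. Assume that $m(\cdot,B-B')\leq\kappa(1+V)^{1/2}$ on $\Omega$ with $\kappa<\infty$; if $B-B'$ is bounded, one may take $\kappa=\tn{B-B'}_0^{1/2}$. Then $\widehat H_B$ and $\widehat H_{B'}$ have the same form domain, and
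$$\big\|(\widehat H_B+1)^{-1}-(\widehat H_{B'}+1)^{-1}\big\|\leq C_d\,\kappa.$$

\noindent{\rm(ii)} Let $D^A$ be the closure on $C_0^\infty$ of $\sum_j\gamma_jP^A_j+V$, where the $\gamma_j$ are Dirac matrices and $V$ is bounded. Then $\|\widehat D_B-\widehat D_{B'}\|\leq\sqrt d\,C_d\,\tn{B-B'}_0^{1/2}$.

\noindent{\rm(iii)} Let $\tau$ be a $\sigma$-finite Borel measure on $\X$, and let $T^A$ be the operator on $L^2(\tau)$ with kernel $\Lambda^A(x,y)K(x,y)$. If the integrals of $\langle x-y\rangle|K(x,y)|$ with respect to either variable are bounded by $S$, then $\|\widehat T_B-\widehat T_{B'}\|\leq C_d\,S\,\tn{B-B'}_0^{1/2}$.

\noindent{\rm(iv)} There is $N=N(d)$ such that, for $T^A=\Op^A(F)$ with $F\in S^0_0$, and for regular fields with $\tn{B}_N,\tn{B'}_N\leq M$, we have $\|\widehat T_B-\widehat T_{B'}\|\leq C_{d,M}\,\nu_N(F)\,\tn{B-B'}_N^{1/2}$.
\end{corollary}

\begin{proof}
(i) The space $C_0^\infty(\Omega;\fh)$ is a form core for $H^A\otimes1$ and is preserved by $U_B$ and $U_B^*$. Hence $\widehat H_B=Q^*Q$, where $Q$ is the closure on this space of $u\mapsto\big((-i\nabla-\cA[B])u,V^{1/2}u\big)$. By \eqref{F-main},
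$$\|(Q-Q')u\|\leq C_d\,\kappa\,\|(1+V)^{1/2}u\|.$$
So the graph norms of $Q$ and $Q'$ are equivalent, and their domains coincide. If $R$ and $R'$ are the two resolvents, then
$$\big(f_1,(R'-R)f_2\big)=\big((Q-Q')R'f_1,QRf_2\big)+\big(Q'R'f_1,(Q-Q')Rf_2\big).$$
The estimate follows from $\|QR\|\leq1/2$, $\|(1+V)^{1/2}R\|\leq1$, and the same bounds for $B'$.

(ii) On a common core the difference is $-\sum_j\gamma_j\otimes(\cA_j[B]-\cA_j[B'])$.

(iii) The kernel of $\widehat T_B$ is $K(x,y)\Sigma(y,x-y)$, with $\Sigma$ as in \eqref{F-Sigma}. Equation \eqref{F-ODE} holds for every smooth field and gives $\|\Sigma(z,v)-\Sigma'(z,v)\|\leq|v|\,\tn{\cA[B]-\cA[B']}_0$. We conclude by the Schur test.

(iv) Combine Theorem \ref{T-calc}(ii) with the Calder\'on--Vaillancourt estimate $\|\Op(F)\|\leq C\nu_n(F)$, $n=n(d)$, for $F\in S^0_0(\fh)$. The Gabor frame proof of this estimate in \cite{CHP}, taken with $B=0$, applies without change to operator-valued symbols.
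\end{proof}

\begin{remark}
Ordinary perturbation theory now applies. For instance, the Riesz projection associated with a bounded isolated part of the spectrum of $\widehat H_B$ is locally $1/2$-H\"older continuous in norm with respect to bounded changes of the field. Also, the Hausdorff distance between the spectra of two self-adjoint operators is at most the norm of their difference. So we recover spectral estimates of the kind proved in \cite{AMS,CP,CGSS}. In cases (i)--(iii) they hold around an arbitrary background field and involve no derivative of $B-B'$.
\end{remark}

\subsection{Boundedness on Lebesgue spaces}
The next statement was proved in \cite{NPT} for $\rho>0$, and the case $\rho=0$ was left open there. It only needs a finite rank version of Theorem \ref{T-calc}(i), based on the standard embedding of a bundle by a quadratic partition of unity (see \cite{Ka}).

\begin{corollary}\label{C-Lq}
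Let $B$ be regular, $0\leq\rho\leq1$, $1<q<\infty$ and $p\leq-d(1-\rho)\big|\frac12-\frac1q\big|$. Then $\Op^A(F)$ is bounded on $L^q(\X)$ for every $F\in S^p_\rho$.
\end{corollary}

\begin{proof}
For $A=0$ this is known \cite{PS}; recall that the Weyl and the standard quantizations of $S^p_\rho$ give the same class of operators. For $c\in J$ put
$$w_c(x):=\sum_{\gamma\in c+2\Z^d}\Lambda^A(x,\gamma)\prod_{i\leq d}g(x_i-\gamma_i).$$
The terms of each sum have disjoint supports, so $\sum_c|w_c|^2=1$ and
$$\Op^A(F)=\sum_{c,c'\in J}w_c\,\big(\overline{w_c}\,\Op^A(F)\,w_{c'}\big)\,\overline{w_{c'}}.$$
The operator in brackets has the kernel $LK_F$, with $L=\overline{w_c(x)}\Lambda^A(x,y)w_{c'}(y)$. Locally, the phase of $L$ is $\varphi(\gamma,x)+\varphi(x,y)+\varphi(y,\gamma')$ with $|x-\gamma|_\infty<1$ and $|y-\gamma'|_\infty<1$. By \eqref{F-transv}, its differentials in $x$ and in $y$ are $A^\gamma(x)-A^y(x)$ and $A^x(y)-A^{\gamma'}(y)$. These are $O(\langle x-y\rangle)$ together with all their derivatives, so $[L]_n<\infty$ for all $n$. By Lemma \ref{L-ampl}, the operator in brackets belongs to $\Op(S^p_\rho)$, and it is therefore bounded on $L^q(\X)$.
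\end{proof}

\end{document}
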